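# The surface Navier–Stokes equations through fission and fusion: well-posedness and convergence of the trace $\mathbf P_2$–$P_1$ Taylor–Hood method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tangential Navier–Stokes equations on an inextensible surface whose prescribed evolution includes changes of topology. For a class of evolutions that contains Morse saddle transitions and closing or opening catenoidal necks, we prove that a unique solution exists across the singular times, for data of any size. A fully discrete trace Taylor–Hood method on a fixed bulk mesh is shown to be stable for every mesh size and to converge through the singularities at an algebraic rate. No regularity of the solution is assumed. The main tool is a Korn–Sobolev inequality for tangential fields, with a constant that depends only on an isoperimetric bound and on the total negative curvature. An example shows that without the isoperimetric bound the kinetic energy can blow up.

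## 1. Introduction

Lipid membranes flow laterally like viscous fluids, and they divide and fuse. A standard model for them is the Navier–Stokes system on an evolving inextensible surface [5]. A main argument for discretizing it by an unfitted method, such as the trace FEM, is that a fixed bulk mesh can accommodate changes of topology.

This was part of the motivation of Olshanskii, Reusken and Zhiliakov [12] for introducing the trace $\mathbf P_2$–$P_1$ Taylor–Hood element. They proved its inf-sup stability on a fixed smooth surface that is resolved by the mesh. Higher order elements were treated in [6]. For a prescribed smooth evolution, well-posedness of the tangential Navier–Stokes equations was proved in [13] and optimal error bounds in [11]. For a freely moving elastic membrane, local well-posedness is shown in [1]. All these results require the surface to remain smooth.

The closest results that allow a topological change concern linear scalar equations in bulk domains. Olshanskii and Reusken proved error bounds for certain transitions, assuming a smooth solution [9], and well-posedness of the heat equation with Dirichlet conditions [10]. On surfaces, the robustness of trace methods has been observed in computations [14]. We know of no existence or convergence theorem for a surface fluid across a topological change.

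The tools of the smooth theory fail when a neck closes. The curvature is unbounded, so no fixed mesh resolves the surface. The Korn constant of [5, 13] is no longer controlled, and the inf-sup constant of the continuous problem can tend to zero. The maximum of the strain rate is not integrable in time, which rules out the usual Gronwall argument.

The present paper establishes three results.

1. Tangential fields satisfy $\|v\|_{L^4}^2\le C\|v\|_{L^2}(\|v\|_{L^2}+\|E(v)\|_{L^2})$, where $E$ is the rate-of-strain tensor. The constant depends only on an isoperimetric bound and on the integral of the negative part of the Gauss curvature (Theorem 4.1 and Corollary 4.2).
2. The Navier–Stokes system has a unique solution through the singular times. It satisfies the energy identity and depends Lipschitz continuously on the initial data (Theorem 5.3).
3. The element of [12], with a small pressure mass term and implicit time stepping, is stable without any resolution condition (Corollary 4.7). It converges to this solution in the energy norm at an algebraic rate (Theorem 6.1).

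Several ingredients are borrowed. Integrating the strain along lines goes back to Strauss [15], and averaging over geodesics is in the spirit of the segment inequality of Cheeger and Colding [3]. We use the EMAC form of the convective term [2], whose benefit for Gronwall constants was observed in [8]. Characteristic time stepping for trace elements was introduced in [4]. The decay argument in Section 5 is Widman's hole filling [16].

Sections 2 and 3 describe the model and the method. Section 4 contains the stability analysis. Well-posedness is proved in Section 5 and convergence in Section 6. Examples and a counterexample follow in Section 7, and Section 8 lists open questions.

## 2. Mathematical model

Let $\Gamma\subset\mathbb R^3$ be a smooth surface with unit normal $n$, and put $P=\mathrm{Id}-nn^T$. We write $\kappa$ for the sum of the principal curvatures, $K$ for their product, and $K_-=\max(-K,0)$. For $u:\Gamma\to\mathbb R^3$ with extension $u^e$, set
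$$D_\Gamma u=(\nabla u^e)P,\quad \nabla_\Gamma u=PD_\Gamma u,\quad E(u)=\tfrac12(\nabla_\Gamma u+\nabla_\Gamma u^T),\quad \operatorname{div}_\Gamma u=\operatorname{tr}E(u).$$
The $L^2(\Gamma)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|v\|_E^2=\|v\|^2+\|E(v)\|^2$. A field is called *solenoidal* if it is tangential and divergence free.

**The evolving surface.** Let $\mathcal S=\bigcup_{t\in[0,T]}\Gamma(t)\times\{t\}$ be compact. Let $\Sigma\subset\mathcal S$ be a finite set of *singular points*, whose times lie in $(0,T)$ and are called *singular*. All other times are *regular*. Let $d_*(t)$ be the minimum of $1$ and the distance from $t$ to the singular times. For a singular time $\tau$, let $\Gamma^\circ(\tau)$ be $\Gamma(\tau)$ without its singular points.

Near each point of $\mathcal S\setminus\Sigma$, we assume that $\mathcal S$ is a graph $x_3=\mathsf g(x_1,x_2,t)$ after a rotation of $\mathbb R^3$. At regular times $\Gamma(t)$ is thus a closed surface, not necessarily connected. It is moved by a given velocity $w:\mathcal S\setminus\Sigma\to\mathbb R^3$, that is, $(w,1)$ is tangent to $\mathcal S$. The functions $\mathsf g$ and $w$ are smooth at regular times. They and all their spatial derivatives are continuous across singular times. The motion is inextensible: $\operatorname{div}_\Gamma w=0$, and the area $|\Gamma(t)|$ is the same for all $t\in[0,T]$.

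The flow of $w$ preserves area. It maps $\Gamma^\circ(\tau)$ injectively onto a subset of full measure of $\Gamma(t)$, for $t$ in the two adjacent regular intervals. By composition with the flow, *we identify the spaces $L^2(\Gamma(t))$, $t\in[0,T]$, isometrically*. Vectors and matrices are identified componentwise. The derivative $\partial^\bullet$ along $w$ then becomes the ordinary time derivative.

**The equations.** The fluid velocity is $u=w+v$ with $v$ tangential. Let $\mu>0$, and let $f$ be a tangential force that is smooth at regular times. The system studied in [11, 13] is
$$P\big(\partial^\bullet u+(D_\Gamma u)v\big)-2\mu P\operatorname{div}_\Gamma E(u)+\nabla_\Gamma p=f,\qquad \operatorname{div}_\Gamma u=0. \tag{2.1}$$
We prescribe a smooth solenoidal $v(0)=v_0$. We call $v$ a *solution* if $v\in C([0,T];L^2)$ and if, at regular times, $v$ is smooth and satisfies (2.1) with some smooth $p$.

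Put $F=f-P\partial^\bullet w$. For tangential $H^1$ fields define
$$\begin{aligned}
c(z,v,\varphi)&=2(E(z)v,\varphi)+((\operatorname{div}_\Gamma z)v,\varphi),\\
\mathcal N(z;\varphi)&=((\nabla_\Gamma w)z,\varphi)+c(z,z,\varphi)+2\mu(E(z),E(\varphi)),\\
\mathcal L(\varphi)&=(F,\varphi)-2\mu(E(w),E(\varphi)),\\
\mathcal R(z;\varphi)&=(\partial^\bullet z,\varphi)+\mathcal N(z;\varphi)-\mathcal L(\varphi).
\end{aligned}$$
For solenoidal $v$, and with $\pi=p-\frac12|v|^2$, the momentum equation in (2.1) reads
$$\mathcal R(v;\varphi)=(\pi,\operatorname{div}_\Gamma\varphi)\quad\text{for all tangential }\varphi. \tag{2.2}$$
Integrating $\operatorname{div}_\Gamma(|v|^2v)$ gives $c(v,v,v)=0$. Since $c$ is symmetric in its last two arguments, polarization gives
$$c(v,v,z)=c(v,z,v)=-\tfrac12c(z,v,v). \tag{2.3}$$

**Assumptions.** We write $x\lesssim y$ if $x\le Cy$ with $C$ independent of time, of the discretization, and of the parameter $\delta$ introduced in Section 5. The symbol $\simeq$ denotes a two-sided bound.

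**(A1)** There are $M,I,a>0$ such that at all regular times $\Gamma=\Gamma(t)$ satisfies
$$\int_\Gamma K_-\le M,\qquad |A|\le I\operatorname{Per}(A)^2\quad\text{for all measurable }A\subset\Gamma\text{ with }|A|\le a. \tag{2.4}$$

**(A2)** For some $\alpha_0\in(0,1]$, $\;m(t):=\|E(w)\|^2+\|F\|\lesssim d_*(t)^{\alpha_0-1}$.

**(A3)** Let $(x_*,\tau)\in\Sigma$ and $r=|x-x_*|$. A punctured neighborhood of $x_*$ in $\Gamma(\tau)$ is a finite disjoint union of *sheets*. Each sheet is the image of a smooth embedding $\Psi$ of the punctured unit disc with
$$|\Psi(y)-x_*|\simeq|y|,\qquad |D\Psi(y)\xi|\simeq|\xi|,\qquad |D^j\Psi(y)|\le C_j|y|^{1-j}\quad(j\ge1).$$
Moreover, for some $\beta\in(\frac12,1]$, near $(x_*,\tau)$,
$$|w|+r|D_\Gamma w|+r^2|D^2_\Gamma w|\lesssim r^{1-1/\beta}\quad\text{where } r\ge|t-\tau|^\beta. \tag{2.5}$$

The last assumption is needed only for the convergence rate.

**(A4)** The degeneration is at most polynomial. The inverse size of the graph neighborhoods, and each spatial derivative of $\mathsf g$ and $w$, grow at most like a negative power of the distance to $\Sigma$. Each space-time derivative of $\mathsf g$, $w$ and $f$ grows at most like a negative power of $d_*(t)$.

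**Remark 2.1.** Assumption (A1) allows arbitrarily narrow necks, but excludes long thin tubes and small buds. Assumption (A2) says, with a margin, that the prescribed motion has finite viscous dissipation and that $F$ is integrable in time. By scaling, a neck of radius $|t-\tau|^\beta$ dissipates at the rate $|t-\tau|^{2\beta-2}$, which explains the condition $\beta>\frac12$. Inside the core $r<|t-\tau|^\beta$, assumption (A3) imposes nothing on the shape or the topology.

## 3. Finite element discretization

Let $\{\mathcal T_h\}$ be a shape regular, quasi-uniform family of tetrahedral meshes of a fixed domain that contains all $\Gamma(t)$. Let $0=t_0<t_1<\dots<t_N=T$ be regular times with steps $\Delta t_n\simeq\Delta t$, and put $\Gamma_n=\Gamma(t_n)$.

The tetrahedra that meet $\Gamma_n$ in a set of positive area form the domain $\Omega_h^n$. On it, $\mathbf U_h^n$ is the space of continuous piecewise quadratic vector fields, and $Q_h^n$ is the space of continuous piecewise linear functions. Off the surface, $n$ denotes the gradient of $\operatorname{dist}(\cdot,\Gamma_n)$, which exists almost everywhere. For $h\lesssim\rho_u\lesssim h^{-1}$ define
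$$\begin{aligned}
s_u(U,\Phi)&=h^{-2}(U\cdot n,\Phi\cdot n)+\rho_u\int_{\Omega_h^n}(\nabla U\,n)\cdot(\nabla\Phi\,n),\\
s_p(p,q)&=h\int_{\Omega_h^n}(n\cdot\nabla p)(n\cdot\nabla q)+h^3(p,q).
\end{aligned}$$

Set $v_h^0=v_0$. For $n\ge1$, find $(U^n,p_h^n)\in\mathbf U_h^n\times Q_h^n$ such that $v_h^n=PU^n|_{\Gamma_n}$ satisfies
$$\begin{aligned}
\Big(\frac{v_h^n-v_h^{n-1}}{\Delta t_n},\varphi\Big)+\mathcal N(v_h^n;\varphi)+s_u(U^n,\Phi)-(p_h^n,\operatorname{div}_\Gamma\varphi)&=\mathcal L(\varphi),\\
(q,\operatorname{div}_\Gamma v_h^n)+s_p(p_h^n,q)&=0
\end{aligned} \tag{3.1}$$
for all $(\Phi,q)\in\mathbf U_h^n\times Q_h^n$, where $\varphi=P\Phi$. All forms are taken at time $t_n$. By the identification of Section 2, $v_h^{n-1}$ is evaluated at the foot of the trajectory of $w$.

The spatial discretization is the consistent variant of the method in [12], with the extra term $h^3(p,q)$. This term also fixes the pressure constants when the number of components changes. As in [12], integrals are assumed to be exact, and we assume the same for the trajectories.

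The time grid is required to satisfy
$$m(t_n)\lesssim(d_*(t_n)+\Delta t)^{\alpha_0-1}. \tag{3.2}$$
By (A2) this holds if $d_*(t_n)\gtrsim\Delta t$. If $m$ is bounded, it is no restriction.

We use the quantity
$$\|(\Phi,q)\|_h^2=\|P\Phi\|_E^2+s_u(\Phi,\Phi)+s_p(q,q).$$
It defines a norm for every $h$. Indeed, let a polynomial on an active tetrahedron vanish on $\Gamma_n$ and be constant along short normal segments. It then vanishes on a set of positive volume, so it is zero.

## 4. Stability analysis

We first state the geometric inequality on which the paper rests. It is proved in Section 4.2 and applied to (2.1) and (3.1) in Section 4.3. Assumptions (A3) and (A4) are not used in this section.

### 4.1. A Korn–Sobolev inequality

We denote the geodesic distance by $d$ and open geodesic balls by $B(x,r)$.

**Theorem 4.1.** *Let $\Gamma$ be a smooth closed Riemannian surface that satisfies (2.4). There are $c,C>0$, depending only on $M$ and $I$, with the following property. For $0<R\le c\sqrt a$, every smooth tangential field $v$ and every $x\in\Gamma$,*
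$$|v(x)|\le C\,W(x),\qquad W(x):=\int_\Gamma k(d(x,y))\Big(|E(v)(y)|+\frac{|v(y)|}R\Big)dy, \tag{4.1}$$
*where $k(s)=s^{-1}(1+s/R)^{-3}$.*

**Corollary 4.2.** *For tangential $v\in H^1$ and measurable $A\subset\Gamma$,*
$$\|v\|_{L^4}^2\le C\|v\|\,\|v\|_E,\qquad \int_A|v|^2\le C|A|\ln\big(e+|A|^{-1}\big)\|v\|_E^2, \tag{4.2}$$
*with $C$ depending only on $M,I,a$.*

*Proof.* Let $2\le p<\infty$ and $1/q=1/2+1/p$. The upper area bound in (4.4) below gives $\|k(d(x,\cdot))\|_{L^q}^q\lesssim R^{2-q}/(2-q)$. By (4.1), Young's inequality for integral kernels and density,
$$\|v\|_{L^p}\lesssim\sqrt p\,R^{2/p}\big(\|E(v)\|+R^{-1}\|v\|\big).$$
For the first estimate take $p=4$ and $R=\min(c\sqrt a,\|v\|/\|v\|_E)$. For the second take $R=c\sqrt a$ and use Hölder's inequality with $p=\max(2,\ln|A|^{-1})$. ∎

### 4.2. Proof of Theorem 4.1

We may assume that $\Gamma$ is connected and $v\not\equiv0$. In this subsection, constants depend only on $M$ and $I$. We have to bound the continuous function
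$$G=1+|v|/W.$$
A bound for $G$ can be carried along a fan of geodesics that meets little negative curvature. We show that a bounded number of such steps leads from any point to the scale $R$.

*Polar coordinates.* Fix a center $x$. Let $J(s,\theta)$ be the area density in geodesic polar coordinates, so that $\partial_s^2J=-KJ$. Let $\operatorname{cut}(\theta)$ be the cut distance. Put $j=J/s$ for $s<\operatorname{cut}(\theta)$ and $j=0$ otherwise. Then $j(0,\theta)=1$, and before the cut point
$$s^2\partial_sj=-\int_0^s\sigma KJ\,d\sigma .$$
Hence the positive variation of $j(\cdot,\theta)$ on $[0,t]$ is at most $\int_0^tK_-J\,d\sigma$ for $t<\operatorname{cut}(\theta)$. Since $j\ge0$, it follows that
$$j(t,\theta)\le j(s,\theta)+\int_0^tK_-J\,d\sigma\quad(s\le t<\operatorname{cut}(\theta)),\qquad \int_0^{2\pi}\operatorname{Var}j(\cdot,\theta)\,d\theta\le2\pi+2M. \tag{4.3}$$

With $C_1=\pi+M/2$ and $c_1=1/(4I)$ we have
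$$|B(x,r)|\le C_1r^2\quad(r>0),\qquad |B(x,r)|\ge c_1r^2\quad(C_1r^2\le a). \tag{4.4}$$
The upper bound follows from (4.3) with $s=0$. For the lower bound, integrate $\frac d{dr}|B|\ge\operatorname{Per}(B)\ge(|B|/I)^{1/2}$.

From now on $R\le\frac14(a/C_1)^{1/2}$ and $\eta=c_1/1600$. Note that $|\Gamma|>a$ by (2.4), so no ball of radius $4R$ covers $\Gamma$.

**Lemma 4.3 (Fan estimate).** *Let $r\le2R$, and let $D\subset B(x,r)$ be a Borel set with $|D|\ge\eta r^2$. Suppose that all minimizing geodesics from $x$ to $D$ lie in a Borel set $S$ with $\int_SK_-\le\eta/4$. Then*
$$G(x)\lesssim\min\{\sup_DG,\;R/r\}.$$

*Proof.* Use polar coordinates at $x$ and put $b(\theta)=\int_0^{\operatorname{cut}(\theta)}1_SK_-J\,ds$. Then $\int b\,d\theta\le\eta/4$.

Remove from $D$ the points $(t,\theta)$ with $j(t,\theta)\le2b(\theta)$. Their area is at most $\eta r^2/4$. By (4.3), the remaining points satisfy
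$$j(t,\theta)\le2j(s,\theta)\quad\text{for }0\le s\le t.$$
In particular $j(t,\theta)\le2$.

Next remove the points whose initial direction $e_\theta$ satisfies $|v(x)\cdot e_\theta|<\frac\eta{8\pi}|v(x)|$. These directions have measure at most $\eta/4$, so we lose at most $\eta r^2/4$ in area. A set $D'$ with $|D'|\ge\eta r^2/2$ remains.

Along a unit speed geodesic $\gamma$ we have $\frac d{ds}(v\cdot\gamma')=\gamma'\cdot E(v)\gamma'$. Thus for $y=(t,\theta)\in D'$,
$$|v(x)|\lesssim|v(y)|+\int_0^t|E(v)|(s,\theta)\,ds.$$
Integrate over $D'$, whose area element is $t\,j(t,\theta)\,dt\,d\theta$, and use $j(t,\theta)\le2j(s,\theta)$. This gives
$$|v(x)|\lesssim r^{-2}\int_D|v|+\int_{B(x,r)}\frac{|E(v)|}{d(x,\cdot)}.$$
The last term is $\lesssim W(x)$, and the first is $\lesssim(R/r)W(x)$.

The first term is also at most $\sup_DG\cdot r^{-2}\int_{B(x,r)}W$. It therefore remains to check that
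$$r^{-2}\int_{B(x,r)}k(d(y,y'))\,dy\lesssim k(d(x,y'))\quad\text{for all }y'.$$
If $d(x,y')\ge2r$, this follows from $d(y,y')\ge d(x,y')/2$ and (4.4). Otherwise the left side is $\lesssim1/r\lesssim k(d(x,y'))$, again by (4.4). ∎

Now fix $x_0\in\Gamma$ and take $j$ with center $x_0$. Define a measure on $(0,\infty)$ by
$$\Theta(U)=\int_0^{2\pi}|\partial_sj(\cdot,\theta)|(U)\,d\theta+\int_{\{d(x_0,\cdot)\in U\}}K_- .$$
Here the variation measure $|\partial_sj|$ includes the jump at the cut point. By (4.3), the mass of $\Theta$ is at most $2\pi+3M$. For $r\le R$, let $G^*(r)$ be the maximum of $G$ on $\{r\le d(x_0,\cdot)\le2r\}$.

**Lemma 4.4.** *Let $4r\le r'\le R$.*

*(a) If $\Theta((r/4,4r'))\le\eta/4$, then $G^*(r)\lesssim G^*(r')$.*

*(b) If $\Theta((r/4,4r))\le\eta/4$, then $G^*(r)\le CG^*(r')$, where $C$ depends only on $M$, $I$ and an upper bound for $r'/r$.*

*Proof.* Let $r\le d(x_0,x)\le2r$.

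(a) Let $\Omega$ be the set of directions at $x_0$ whose minimizing geodesic meets $B(x,r/8)$. By (4.4),
$$\frac{c_1r^2}{64}\le\int_{r/2}^{3r}s\int_\Omega j(s,\theta)\,d\theta\,ds .$$
So $\int_\Omega j(s,\theta)\,d\theta\ge c_1/300$ for some $s\in(r/2,3r)$. By the hypothesis on $\Theta$, this integral is at least $c_1/600$ for all $s\in(r',2r')$. Hence the set
$$D=\{(s,\theta):\ \theta\in\Omega,\ r'<s<\min(2r',\operatorname{cut}(\theta))\}$$
has area at least $c_1r'^2/400=\eta(2r')^2$.

For $y\in D$, a minimizing geodesic from $x_0$ to $y$ passes through $B(x,r/8)$. Therefore
$$d(x,y)\le d(x_0,y)-3r/4,$$
and $D\subset B(x,2r')$. A point $y'$ on a minimizing geodesic from $x$ to $y$ satisfies
$$3r/4\le d(x_0,y)-d(y',y)\le d(x_0,y')\le2r+2r'.$$
Lemma 4.3 thus applies with radius $2r'$ and $S=\{r/4<d(x_0,\cdot)<4r'\}$.

(b) Let $\varrho=\epsilon r$, where $\epsilon\le1/160$ is fixed below. Call $y$ *flat* if $\int_{B(y,8\varrho)}K_-\le\eta/4$. If $y$ is flat and $d(y,y')\le2\varrho$, apply Lemma 4.3 at each point of $B(y,\varrho)$, with radius $4\varrho$ and $D=B(y',\varrho)$. We obtain
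$$\sup_{B(y,\varrho)}G\lesssim\sup_{B(y',\varrho)}G. \tag{4.5}$$

A maximal disjoint family of balls $B(y_i,8\varrho)$ with non-flat centers has at most $4M/\eta$ members. The balls $B(y_i,16\varrho)$ cover all non-flat points. By the coarea formula and (4.4), we can enlarge their radii to at most $32\varrho$ so that the corresponding distance circles have length $\lesssim\varrho$.

Remove these closed balls from $\Gamma$. They do not meet $B(x,r/4)$. Otherwise some $B(y_i,8\varrho)$ would lie in $B(x,r/2)$, contrary to the hypothesis on $\Theta$. The remaining component $U$ that contains $x$ therefore satisfies
$$|U|\ge c_1r^2/16,\qquad\operatorname{Per}(U)\lesssim\epsilon r.$$
For small $\epsilon=\epsilon(M,I)$, (2.4) forces $|U|>a$. Hence $U\not\subset B(x_0,2R)$.

So a path of flat points inside $B(x_0,2r')$ joins $x$ to a point $x'$ with $d(x_0,x')=3r'/2$. By (4.4), a maximal $\varrho$-separated subset of this path has $\lesssim(r'/\varrho)^2$ points. Since the path is connected, these points provide a chain from $x$ to $x'$ with steps of length at most $2\varrho$. Apply (4.5) along the chain. ∎

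*Completing the proof of Theorem 4.1.* Choose $N_0\lesssim1$ points that divide $(0,\infty)$ into open intervals of $\Theta$-measure at most $\eta/4$. Call a radius $r=4^{-i}R$, $i\ge0$, *quiet* if $(r/4,4r)$ lies in one of these intervals. At most $2N_0$ of these radii are not quiet.

By continuity, $G(x_0)\le2G^*(r)$ for a sufficiently small quiet $r$. Lemma 4.4(a) leads in one step from a quiet radius to the largest quiet radius in the same interval. Lemma 4.4(b) leads from there to the next quiet radius, which is at most $4^{2N_0+1}$ times larger.

After at most $2N_0+1$ steps we reach the largest quiet radius $\bar r\ge4^{-2N_0}R$. For $\bar r\le d(x_0,x)\le2\bar r$, Lemma 4.3 with $D=S=B(x,\bar r/2)$ gives $G(x)\lesssim R/\bar r\lesssim1$. Hence $G(x_0)\lesssim1$. ∎

### 4.3. Stability of the continuous and the discrete problem

For tangential $z$ and $e$, identity (2.3) gives
$$\mathcal N(z+e;e)-\mathcal N(z;e)=2\mu\|E(e)\|^2+(E(w)e,e)+\tfrac12c(z,e,e).$$
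Only symmetric gradients occur here. By (4.2), there is $C_0=C_0(M,I,a,\mu)$ such that
$$\mathcal N(z+e;e)-\mathcal N(z;e)\ge\mu\|e\|_E^2-\lambda(z)\|e\|^2,\qquad\lambda(z):=C_0\big(1+\|E(w)\|^2+\|E(z)\|^2\big). \tag{4.6}$$
For a time interval $\mathcal J$ put $|\!|\!|e|\!|\!|_{\mathcal J}^2=\sup_{\mathcal J}\|e\|^2+\int_{\mathcal J}\|e\|_E^2$.

**Lemma 4.5.** *Let $v$ be a solution on $\mathcal J=[s,s']$. Let $z\in C(\mathcal J;L^2)$ be smooth and solenoidal at regular times, with*
$$|\mathcal R(z;\varphi)|\le r_1(t)\|\varphi\|+r_2(t)\|\varphi\|_E$$
*for all solenoidal $\varphi$. Then*
$$|\!|\!|v-z|\!|\!|_{\mathcal J}\le C(\mu)\exp\Big(\int_{\mathcal J}\lambda(z)\Big)\Big(\|v(s)-z(s)\|+\|r_1\|_{L^1(\mathcal J)}+\|r_2\|_{L^2(\mathcal J)}\Big).$$

*Proof.* By (2.2) and (4.6), the difference $e=v-z$ satisfies
$$\tfrac12\tfrac d{dt}\|e\|^2+\mu\|e\|_E^2\le\lambda(z)\|e\|^2+r_1\|e\|+r_2\|e\|_E$$
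at regular times. Since $\|e\|$ is continuous on $\mathcal J$, Gronwall's lemma applies. ∎

The choice $z=0$, together with (A2), gives the energy bound
$$|\!|\!|v|\!|\!|_{\mathcal J}\lesssim1+\|v(s)\|. \tag{4.7}$$

For the discrete counterpart, let $z^n$ be a smooth tangential field on $\Gamma_n$ and let $\pi^n\in L^2(\Gamma_n)$. Take any $(Z^n,\pi_h^n)\in\mathbf U_h^n\times Q_h^n$, and put $z_h^n=PZ^n$ and $\eta^n=z^n-z_h^n$. With $\varphi=P\Phi$, define
$$\begin{aligned}
\mathcal R^n(\varphi)&=\Delta t_n^{-1}(z^n-z^{n-1},\varphi)+\mathcal N(z^n;\varphi)-(\pi^n,\operatorname{div}_\Gamma\varphi)-\mathcal L(\varphi),\\
\mathcal C^n(\Phi,q)&=\mathcal N(z^n;\varphi)-\mathcal N(z_h^n;\varphi)-s_u(Z^n,\Phi)-(\pi^n-\pi_h^n,\operatorname{div}_\Gamma\varphi)\\
&\quad-(q,\operatorname{div}_\Gamma z_h^n)-s_p(\pi_h^n,q).
\end{aligned}$$

**Lemma 4.6.** *Suppose that for $n\ge1$*
$$|\mathcal R^n(\varphi)|\le r_1^n\|\varphi\|+r_2^n\|\varphi\|_E,\qquad|\mathcal C^n(\Phi,q)|\le\xi^n\|(\Phi,q)\|_h,\qquad\Delta t_n\lambda(z_h^n)\le\tfrac18,$$
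*and that $\sum_n\Delta t_n\lambda(z_h^n)\lesssim1$. Then every solution of (3.1) satisfies*
$$\begin{aligned}
\max_n\|v_h^n-z^n\|^2+\sum_n\Delta t_n\|v_h^n-z^n\|_E^2\lesssim{}&\|v_0-z^0\|^2+\Big(\sum_n\Delta t_nr_1^n\Big)^2+\sum_n\|\eta^n\|^2\\
&+\sum_n\Delta t_n\big(r_2^n+\xi^n+\|\eta^n\|_E\big)^2 .
\end{aligned}$$

*Proof.* Put $\Xi=U^n-Z^n$, $\varpi=p_h^n-\pi_h^n$, $e=P\Xi$ and $\varepsilon^n=v_h^n-z^n=e-\eta^n$. Test (3.1) with $(\Xi,\varpi)$ and add the two equations. The terms $(\varpi,\operatorname{div}_\Gamma e)$ cancel, and we get
$$\Delta t_n^{-1}(\varepsilon^n-\varepsilon^{n-1},e)+\mathcal N(v_h^n;e)-\mathcal N(z_h^n;e)+s_u(\Xi,\Xi)+s_p(\varpi,\varpi)=\mathcal C^n(\Xi,\varpi)-\mathcal R^n(e).$$
For the first term,
$$2(\varepsilon^n-\varepsilon^{n-1},\varepsilon^n+\eta^n)\ge\|\varepsilon^n\|^2-\|\varepsilon^{n-1}\|^2-\|\eta^n\|^2 .$$
With (4.6) and Young's inequality we obtain
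$$\begin{aligned}
\big(1-4\Delta t_n\lambda(z_h^n)\big)\|\varepsilon^n\|^2+\mu\Delta t_n\|e\|_E^2\le{}&\|\varepsilon^{n-1}\|^2+2\|\eta^n\|^2+C\Delta t_n(r_2^n+\xi^n)^2\\
&+2\Delta t_nr_1^n\big(\|\varepsilon^n\|+\|\eta^n\|\big).
\end{aligned}$$
Apply the discrete Gronwall lemma and absorb $\max_n\|\varepsilon^n\|$ from the last term. ∎

**Corollary 4.7.** *Assume (A1), (A2) and (3.2). For all sufficiently small $\Delta t$ and for every $h$, problem (3.1) has a solution. Every solution satisfies*
$$\max_n\|v_h^n\|^2+\sum_n\Delta t_n\|v_h^n\|_E^2\lesssim1+\|v_0\|^2.$$

*Proof.* By (3.2), $\Delta t_n\lambda(0)\lesssim\Delta t^{\alpha_0}$ and $\sum_n\Delta t_nm(t_n)\lesssim1$. By (4.6), the left side of (3.1) is then coercive in $\|\cdot\|_h$. Brouwer's theorem gives a solution. The bound is Lemma 4.6 with all comparison functions equal to zero. ∎

## 5. Well-posedness across singular times

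The bound (4.7) still allows kinetic energy to concentrate at a singular point. We exclude this by comparing $v$ with solenoidal fields that vanish near the singular points and are carried across the singular time by the flow.

### 5.1. Regular time intervals

The weak theory on regular intervals is developed in [13]. We need smooth solutions, with some information on the constants. The pressure is normalized to have mean zero on each component.

**Lemma 5.1.** *Let $[s,s']$ consist of regular times. Smooth solenoidal data at time $s$ give a unique smooth solution on $[s,s']$. At $t>s$, each derivative of $v$ and $p$ is bounded in terms of $\|v(s)\|$ and a lower bound for $\min(t-s,d_*(t))$. Under (A4), the bound is polynomial in the inverse of this lower bound.*

*Proof.* Pull back by the flow and eliminate the pressure with the Leray projection. This gives a semilinear parabolic system on a fixed closed surface, so a smooth solution exists locally in time. It is unique by Lemma 4.5. It remains to prove a priori bounds.

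By (4.7), $\|v\|$ is bounded. Let $\Lambda$ denote constants that depend on this bound, on derivatives of the data near time $t$, and on the Sobolev, Poincaré and elliptic constants of $\Gamma(t)$. Under (A4), $\Lambda$ is polynomial in $d_*(t)^{-1}$, because $\Gamma(t)$ is covered by polynomially many charts with polynomial bounds.

For solenoidal $v$ one has $2P\operatorname{div}_\Gamma E(v)=\Delta^Hv+2Kv$, where $\Delta^H$ is the Hodge Laplacian. Hence the vorticity $\omega=\operatorname{curl}_\Gamma v$ solves
$$\partial^\bullet\omega+v\cdot\nabla_\Gamma\omega-\mu\Delta_\Gamma\omega=\operatorname{curl}_\Gamma(Bv+\tilde f),$$
with smooth $B$ and $\tilde f$ determined by the data. Put $y_j=\|\omega\|_{H^j}^2$. Elliptic regularity gives $\|v\|_{H^{j+1}}^2\le\Lambda(1+y_j)$.

Test the equation with $\omega$. The transport term vanishes, and $y_0\le\|v\|\,\|\nabla_\Gamma\omega\|$. Therefore
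$$y_0'+\Lambda^{-1}y_0^2\le\Lambda .$$
This bounds $y_0(t)$ by a power of $\Lambda+(t-s)^{-1}$, regardless of $y_0(s)$. We include this bound in $\Lambda$.

For $j\ge1$, the energy estimate for the differentiated equation is
$$y_j'+\mu y_{j+1}\le\Lambda\big(1+y_j+\|\omega v\|_{H^j}^2\big).$$
The Gagliardo–Nirenberg inequalities and $\|v\|_{H^1}\le\Lambda$ give
$$\|\omega v\|_{H^j}\le\Lambda\|v\|_{L^\infty}\|v\|_{H^{j+1}}\le\Lambda\|v\|_{H^{j+2}}^{(j+1/2)/(j+1)},\qquad y_j\le\Lambda y_{j+1}^{j/(j+1)}.$$
Thus $y_j'+\Lambda^{-1}y_j^{1+1/j}\le\Lambda$, and $y_j$ is bounded in the same way. With smooth initial values, the same inequalities give bounds down to $t=s$. So the solution exists on all of $[s,s']$.

Since $v$ is solenoidal, $\operatorname{div}_\Gamma(P\partial^\bullet v)$ is a first order spatial expression in $v$. The divergence of (2.1) is therefore a Poisson equation that bounds $p$. Time derivatives follow inductively from (2.1). ∎

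### 5.2. Bridging fields

**Lemma 5.2.** *Assume (A1) and (A3). There is $\alpha_1>0$ with the following property. Let $\tau$ be singular, $\delta>0$ small, $s\in[\tau-2\delta,\tau-\delta]$, and let $v$ be a smooth solenoidal field on $\Gamma(s)$. Then there are smooth solenoidal fields $z(t)$, $|t-\tau|\le2\delta$, which vanish within distance $c\delta$ of the singular points, are $C^1$ in time, and satisfy*
$$\begin{gathered}
\|z(s)-v\|\lesssim\delta^{1/2}\|v\|_E,\qquad\|z(t)\|_E\lesssim\|v\|_E,\\
\|\partial^\bullet z(t)\|+\|(\nabla_\Gamma w)z(t)\|\lesssim\delta^{\alpha_1-1}\|z(s)\|.
\end{gathered} \tag{5.1}$$

*Proof.* Normalize $\|v\|_E=1$. Fix $\frac12<\gamma_1<\gamma_2<\gamma_3<\beta$ and put
$$\sigma_i=\delta^{\gamma_i},\qquad\alpha_1=1-\gamma_3/\beta,\qquad\epsilon=\delta^{\alpha_1},\qquad L=|\ln\delta|.$$
Let $r$ be the distance to the singular points of $\Gamma(\tau)$. Let $\Gamma^\delta$ be $\Gamma^\circ(\tau)$ without the parts $\{|y|\le\sigma_3\}$ of all sheets.

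*Step 1: the flow outside the core.* We have $\sigma_3\gg\delta^\beta$. By (2.5), a trajectory through $\Gamma^\delta$ changes $r$ only by a factor $1+O(\epsilon)$ for $|t-\tau|\le2\delta$. Along it,
$$|D_\Gamma w|+r|D_\Gamma^2w|\lesssim\epsilon/\delta. \tag{5.2}$$
Write the flow as $Y(y,t)$, using the coordinates $y$ on the sheets and fixed charts elsewhere. Then
$$\partial_t\partial_iY=(D_\Gamma w)\partial_iY,\qquad\partial_t\partial_{ij}Y=(D_\Gamma w)\partial_{ij}Y+D_\Gamma^2w(\partial_iY,\partial_jY).$$
So $\partial Y$ changes by $O(\epsilon)$ and $\partial^2Y$ by $O(\epsilon/r)$. The pulled back metrics $g(t)$ on $\Gamma^\delta$ have a common area form $dA$, and
$$|g(t)-g(\tau)|+r|\partial g(t)-\partial g(\tau)|\lesssim\epsilon,\qquad|\partial g(t)|\lesssim r^{-1},\qquad|K|\lesssim r^{-2}. \tag{5.3}$$

In Steps 2 and 3 we regard $v$ as a vector field on $(\Gamma^\delta,g(s))$, pulled back by the differential of the flow. Applying (4.2) to dyadic annuli gives
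$$\int_{\sigma<|y|<2\sigma}|v|^2\lesssim\sigma^2L\quad(\sigma_3\le\sigma\le\tfrac12),\qquad\|v/r\|_{L^2(\Gamma^\delta)}\lesssim L. \tag{5.4}$$

*Step 2: removing the flux through the necks.* The form $\vartheta=\iota_v\,dA$ is closed. Let $2\pi\phi_i$ be its period around the puncture of the $i$th sheet. Averaging over circles in $\sigma_3<|y|<2\sigma_3$ and using (5.4), we find $|\phi_i|\lesssim\sigma_3L^{1/2}$.

On each sheet, $\vartheta-\phi_i\,d\theta$ is exact. By cutting off its potential we obtain a closed form on $\Gamma^\circ(\tau)$ that equals $\phi_i\,d\theta$ on $\{|y|<\frac12\}$ for every $i$. The vectors $\phi=(\phi_i)$ for which such a form exists make up a finite dimensional space that is independent of $\delta$. We can therefore choose such a form $b$ as a fixed linear function of $\phi$. Then $|b|+r|\partial b|\lesssim|\phi|/r$.

Outside the sets $\{|y|\le\sigma_2\}$ this gives
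$$\|b\|\lesssim\sigma_3L,\qquad\|b/r\|+\|\partial b\|\lesssim|\phi|/\sigma_2\lesssim1.$$
Define $\tilde v$ by $\iota_{\tilde v}\,dA=\vartheta-b$. On the same region, $\|E(\tilde v)\|\lesssim1$ and $\|\tilde v/r\|\lesssim L$.

*Step 3: cutting off the stream function.* On each annulus $\{\sigma_3<|y|<\frac12\}$ we have $\vartheta-b=d\psi$. Normalize $\psi$ to have mean zero on the circle $|y|=\sigma_2$. Use Poincaré's inequality on circles, and the one-dimensional Hardy inequality for the circle means. On $\{\sigma_2<|y|<\sigma_1\}$ they give
$$\|\psi/r^2\|\lesssim\|\tilde v/r\|\lesssim L.$$

Let $\chi$ be a fixed smooth function of $\ln(|y|/\sigma_2)/\ln(\sigma_1/\sigma_2)$, with $\chi=0$ for $|y|\le\sigma_2$ and $\chi=1$ for $|y|\ge\sigma_1$. Then $r|\partial\chi|+r^2|\partial^2\chi|\lesssim1/L$. Define $z$ by $\iota_z\,dA=d(\chi\psi)$ where $|y|<\sigma_1$, and by $z=\tilde v$ elsewhere.

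The field $z$ is solenoidal and compactly supported. In the transition region,
$$|E(z)|\lesssim|E(\tilde v)|+\frac{|\tilde v|}{rL}+\frac{|\psi|}{r^2L}.$$
Hence $\|E(z)\|\lesssim1$, and likewise $\|z/r\|\lesssim L$.

Remove the sets $\{|y|<\sigma_1\}$ from $\Gamma^\circ(\tau)$ and map the rest into $\Gamma(s)$ by the flow. Since the total area is constant, the complement $A$ of the image has area $\lesssim\sigma_1^2$. By (4.2),
$$\|z-v\|_{L^2(\Gamma(s))}\lesssim\sigma_3L+\|v\|_{L^2(A)}+\sigma_1\|z/r\|\lesssim\sigma_1L\lesssim\delta^{1/2}.$$

*Step 4: transport.* Let $z(t)$ be the push-forward of $z$ by the flow, extended by zero. It is solenoidal and satisfies $\partial^\bullet z=(D_\Gamma w)z$. So (5.2) gives the last estimate in (5.1).

On $\Gamma(s)$, integration by parts and (5.3) give
$$\|\nabla_\Gamma z\|^2=2\|E(z)\|^2+\int K|z|^2\lesssim L^2.$$
The pull-back of $2E(z(t))$ is the Lie derivative of $g(t)$ along $z$. By (5.3), it differs from its value at time $s$ by $O(\epsilon(|\nabla_\Gamma z|+|z|/r))$. Thus $\|z(t)\|_E\lesssim1+\epsilon L\lesssim1$. ∎

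### 5.3. Existence and uniqueness

**Theorem 5.3.** *Assume (A1)–(A3). For every smooth solenoidal $v_0$, problem (2.1) has exactly one solution $v$ on $[0,T]$. It satisfies (4.7) and, for all $t\in[0,T]$, the energy identity*
$$\tfrac12\|v(t)\|^2+2\mu\int_0^t\|E(v)\|^2=\tfrac12\|v_0\|^2+\int_0^t\big(\mathcal L(v)-(E(w)v,v)\big).$$
*Two solutions satisfy $|\!|\!|v-\tilde v|\!|\!|_{[0,T]}\le C\|v_0-\tilde v_0\|$, where $C$ depends only on $M,I,a,\mu,T$, $\int_0^Tm$ and $\|v_0\|$. There is $\alpha>0$ such that, at each singular time $\tau$ and for small $\delta$,*
$$\sup_{|t-\tau|\le\delta}\|v(t)-v(\tau)\|^2+\int_{\tau-\delta}^{\tau+\delta}\|v\|_E^2\lesssim\delta^{2\alpha}. \tag{5.5}$$

From here on, constants may also depend on $v_0$.

*Proof.* Uniqueness and the Lipschitz bound follow from Lemma 4.5 and (4.7). The energy identity holds on regular intervals. It extends by continuity, because its integrands are integrable by (4.2), (4.7) and (A2).

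In view of Lemma 5.1, it remains to continue a solution $v$, given on $[0,\tau)$, across a singular time $\tau$. We may assume $\alpha_1\le\alpha_0/2$.

*Step 1: decay of the dissipation.* Put $\mathcal D(\delta)=\int_{\tau-\delta}^\tau\|v\|_E^2$, which is bounded by (4.7). Choose $s_\delta\in[\tau-2\delta,\tau-\delta]$ with
$$\delta\|v(s_\delta)\|_E^2\le\mathcal D(2\delta)-\mathcal D(\delta).$$
Let $z_\delta$ be the field of Lemma 5.2 for $v(s_\delta)$. By (5.1), $\|z_\delta(t)\|\lesssim1$ and $\int\lambda(z_\delta)\,dt\lesssim1$.

By (2.3) and (4.2), $|c(z_\delta,z_\delta,\varphi)|\lesssim\|z_\delta\|_E\|\varphi\|_E$. Hence, for all tangential $\varphi$,
$$|(\partial^\bullet z_\delta,\varphi)|+|\mathcal N(z_\delta;\varphi)|+|\mathcal L(\varphi)|\lesssim\big(\delta^{\alpha_1-1}+\|F\|\big)\|\varphi\|+\big(\|z_\delta\|_E+\|E(w)\|\big)\|\varphi\|_E. \tag{5.6}$$
Lemma 4.5, (5.1) and (A2) now give
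$$|\!|\!|v-z_\delta|\!|\!|^2_{[s_\delta,\tau)}+\delta\sup_t\|z_\delta(t)\|_E^2\lesssim\mathcal D(2\delta)-\mathcal D(\delta)+\delta^{2\alpha_1}.$$
The left side controls $\mathcal D(\delta)$. So for some $C$,
$$\mathcal D(\delta)\le\frac C{C+1}\mathcal D(2\delta)+\delta^{2\alpha_1}.$$
Iteration gives $\mathcal D(\delta)\lesssim\delta^{2\alpha}$ for some $\alpha\in(0,\alpha_1]$. Consequently, for $|t-\tau|\le2\delta$,
$$|\!|\!|v-z_\delta|\!|\!|_{[s_\delta,\tau)}\lesssim\delta^\alpha,\qquad\|z_\delta(t)\|_E^2\lesssim\delta^{2\alpha-1},\qquad\|z_\delta(t)-z_\delta(\tau)\|\lesssim\delta^\alpha. \tag{5.7}$$
It follows that $v(t)$ has a strong limit $v(\tau)$ as $t\uparrow\tau$, and that $\|z_\delta(t)-v(\tau)\|\lesssim\delta^\alpha$.

*Step 2: continuation.* Let $v^\delta$ be the solution of Lemma 5.1 that starts from $z_\delta(\tau+\delta)$ at time $\tau+\delta$. It exists until the next singular time, or up to $T$, and satisfies (4.7) uniformly in $\delta$.

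For $\delta'<\delta$, Step 1 gives $\|z_{\delta'}(\tau+\delta')-z_\delta(\tau+\delta')\|\lesssim\delta^\alpha$. By Lemma 4.5, (5.6) and (5.7),
$$|\!|\!|v^{\delta'}-z_\delta|\!|\!|_{[\tau+\delta',\tau+2\delta]}\lesssim\delta^\alpha.$$
A second application of Lemma 4.5 gives $|\!|\!|v^{\delta'}-v^\delta|\!|\!|\lesssim\delta^\alpha$ from time $\tau+\delta$ on.

Thus $v^{\delta'}$ converges as $\delta'\to0$. By the bounds of Lemma 5.1, the limit $v$ is a smooth solution for $t>\tau$. Together with (5.7) we obtain
$$|\!|\!|v-z_\delta|\!|\!|_{[s_\delta,\tau+2\delta]}\lesssim\delta^\alpha. \tag{5.8}$$
Estimates (5.7) and (5.8) imply (5.5). In particular, $v$ is continuous at $\tau$. ∎

## 6. Error bounds

For $t\in(t_{n-1},t_n]$ set $v_h(t)=v_h^n$ and $E_h(t)=E(v_h^n)$. Using the identification of Section 2, define
$$\mathrm{Err}^2=\sup_{0<t\le T}\|v(t)-v_h(t)\|^2+\int_0^T\|E(v(t))-E_h(t)\|^2\,dt.$$

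**Theorem 6.1.** *Assume (A1)–(A3), (3.2) and $h^2\lesssim\Delta t$. Let $v$ be the solution from Theorem 5.3, and let $v_h$ be any solution of (3.1). Then $\mathrm{Err}\to0$ as $h,\Delta t\to0$. If (A4) also holds, there is $\nu>0$ such that*
$$\mathrm{Err}\lesssim(h+\Delta t)^\nu$$
*for all sufficiently small $h$ and $\Delta t$. Both statements are uniform in the position of the surfaces in the mesh.*

*Proof.* Fix a small $\delta>0$. We call the intervals $[s_\delta,\tau+\delta]$ from the proof of Theorem 5.3 *windows*. On the windows put $z=z_\delta$ and $\pi=0$. Elsewhere put $z=v$ and $\pi=p-\frac12|v|^2$. By (5.8), $|\!|\!|v-z|\!|\!|_{[0,T]}\lesssim\delta^\alpha$, and the jumps of $z$ at the ends of the windows are $\lesssim\delta^\alpha$ in $L^2$. We apply Lemma 4.6 with $z^n=z(t_n)$ and $\pi^n=\pi(t_n)$.

*Constants.* The support of $(z,\pi)$ has distance $\gtrsim\delta$ from $\Sigma$. Let $C_\delta\ge\delta^{-1}$ denote constants that depend polynomially on the following quantities near this support:

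- the inverse width of a tubular neighborhood, and finitely many spatial derivatives of the geometry and of $w$;
- finitely many spatial derivatives of $z$, $\partial^\bullet z$ and $\pi$;
- the second time derivative of $v$ outside the windows.

These quantities are finite by Lemmas 5.1 and 5.2.

Under (A4), $C_\delta\lesssim\delta^{-N_1}$ for some $N_1$. Outside the windows this follows from Lemma 5.1. The field $z_\delta$ is built explicitly from $v(s_\delta)$, $\Psi$, $b$, $\chi$ and the flow. The higher derivatives of the flow solve linear equations with coefficient $D_\Gamma w$, whose time integral is bounded by (5.2). Their sources are polynomial in lower derivatives of the flow and in derivatives of $w$. So they, too, are polynomially bounded.

From now on assume that $C_\delta(h+\Delta t)$ is sufficiently small.

*Time residual.* Outside the windows, (2.2) and Taylor's formula allow $r_1^n\le C_\delta\Delta t$ and $r_2^n=0$. Inside the windows, (5.1), (5.6) and (5.7) allow
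$$r_1^n\lesssim\delta^{\alpha-1}+m(t_n),\qquad(r_2^n)^2\lesssim\delta^{2\alpha-1}+m(t_n).$$
On the boundedly many steps that contain an end of a window, we add $C\delta^\alpha/\Delta t_n+C_\delta$ to $r_1^n$. By (3.2), the sum of $\Delta t_nm(t_n)$ over the windows is $\lesssim\delta^{\alpha_0}\le\delta^{2\alpha}$. Therefore
$$\sum_n\Delta t_nr_1^n\lesssim\delta^\alpha+C_\delta\Delta t,\qquad\sum_n\Delta t_n(r_2^n)^2\lesssim\delta^{2\alpha}.$$

*Space residual.* Extend $z^n$ and $\pi^n$ constantly along normals near their support, and by zero to the rest of $\Omega_h^n$. These extensions are smooth, because the mesh resolves $\Gamma_n$ near the support. Let $Z^n$ and $\pi_h^n$ be their nodal interpolants. The part of $\Omega_h^n$ on which they do not vanish has volume at most $C_\delta h$. Pointwise interpolation estimates give
$$\|\eta^n\|\le C_\delta h^3,\qquad\|\eta^n\|_E+s_u(Z^n,Z^n)^{1/2}+\|\pi^n-\pi_h^n\|\le C_\delta h^2,\qquad s_p(\pi_h^n,\pi_h^n)\le C_\delta h^3.$$
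By (4.2), $|\mathcal N(z^n;\varphi)-\mathcal N(z_h^n;\varphi)|\le C_\delta h^2\|\varphi\|_E$. Since $z^n$ is solenoidal,
$$|(q,\operatorname{div}_\Gamma z_h^n)|=|(q,\operatorname{div}_\Gamma\eta^n)|\le C_\delta h^2\|q\|\le C_\delta h^{1/2}s_p(q,q)^{1/2}.$$
Here the pressure mass term takes the place of an inf-sup condition. Altogether $\xi^n\le C_\delta h^{1/2}$. Moreover, $\sum_n\|\eta^n\|^2\le C_\delta h^6/\Delta t\le C_\delta h^4$.

*Gronwall factor.* We have $\Delta t_n\lambda(z_h^n)\lesssim\Delta t^{\alpha_0}+C_\delta\Delta t$, which is small. Use (5.7) on the windows, and compare sums with integrals elsewhere. This gives
$$\sum_n\Delta t_n\lambda(z_h^n)\lesssim1+\int_0^T\|v\|_E^2+C_\delta(h+\Delta t)\lesssim1.$$
The Gronwall factor is thus independent of $\delta$.

*Conclusion.* Lemma 4.6 bounds the discrete energy norm of $v_h^n-z^n$ by $C\delta^\alpha+C_\delta(h+\Delta t)^{1/2}$. Between their jumps, $z$ and $E(z)$ are Lipschitz in time with constant $C_\delta$. Replacing them on $(t_{n-1},t_n]$ by their values at $t_n$ therefore costs at most $C\delta^\alpha+C_\delta\Delta t^{1/2}$. Hence
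$$\mathrm{Err}\le C\delta^\alpha+C_\delta(h+\Delta t)^{1/2}.$$
Let first $h,\Delta t\to0$ and then $\delta\to0$ to obtain convergence. Under (A4), choose $\delta=(h+\Delta t)^{1/(4N_1)}$. ∎

**Remark 6.2 (Smooth evolutions).** The pressure mass term does not lower the order when $\Sigma=\emptyset$. On a resolved smooth surface, under the mesh assumptions of [12], the pair is inf-sup stable. Its Stokes projection has error $O(h^2)$ in the energy norm and $O(h^3)$ in the $L^2$ norm of the tangential velocity [12, Sections 4 and 5]. By that stability, the term $h^3(p,q)$ changes the projection by $O(h^3)$.

Take $z=v$, and let $(Z^n,\pi_h^n)$ be this modified projection. The last two terms of $\mathcal C^n$ then cancel, so $\xi^n\lesssim h^2$. For $h^2\lesssim\Delta t$, Lemma 4.6 gives the optimal bound $\mathrm{Err}\lesssim h^2+\Delta t$.

## 7. Examples

### 7.1. Admissible fission and fusion

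Let $\Gamma_0$ be a compact connected set that is a smooth embedded surface away from the origin. We consider two families $\Gamma_\ell$, for small $|\ell|$. Near the origin each consists of two halves $Y^\pm_\ell(\varrho,\theta)$, $0\le\varrho\le\varrho_0$. We write $\ell_\pm=\max(\pm\ell,0)$ and $R=(\varrho^2+\ell_+^2)^{1/2}$.

(i) *Morse saddle.* Let $\Gamma_\ell=\{\phi=\ell|\ell|\}$, where $\phi$ is smooth and proper. Its only critical point on $\Gamma_0$ is a nondegenerate saddle at the origin. Up to the sign of $\phi$, there is a chart $\mathcal M$ with $\phi\circ\mathcal M=y_1^2+y_2^2-y_3^2$. Then
$$Y_\ell^\pm=\mathcal M\big(R\cos\theta,\,R\sin\theta,\,\pm(\varrho^2+\ell_-^2)^{1/2}\big).$$

(ii) *Catenoidal neck.* Near the origin, $\Gamma_0$ consists of two touching paraboloids. We replace them by
$$Y_\ell^\pm=\big(R\cos\theta,\,R\sin\theta,\,\pm[\varrho R+\ell_+\operatorname{arsinh}(\varrho/\ell_+)+\ell_-]\big),$$
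where the arsinh term is zero for $\ell\le0$. These halves are joined to $\Gamma_0$ by a fixed cutoff beyond $\varrho_0$.

For $\ell>0$ the halves meet smoothly along the waist $\varrho=0$. For $\ell<0$ they are disjoint smooth caps.

**Proposition 7.1.** *Let $b>1$ and $\ell(t)=\pm\operatorname{sign}(t-\tau)|t-\tau|^b$, on a short time interval around $\tau$. After a small normal displacement, supported in at most two discs away from the origin, the surfaces $\Gamma_{\ell(t)}$ carry a velocity $w$ for which all assumptions of Section 2 hold with $f=0$.*

*Proof.* We have $r=|x|\simeq\varrho+|\ell|$. Let $L$ stand for fixed powers of $|\ln|\ell||$. Let $D$ denote the derivatives $\partial_\varrho$ and $R^{-1}\partial_\theta$ if $\ell>0$, and Cartesian derivatives in the parameter disc if $\ell<0$. The formulas give
$$|D^jY|\lesssim r^{1-j},\qquad|D^j\partial_\ell^iY|\lesssim L|\ell|^{1-i}r^{-j}\quad(i\ge1).$$

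*The velocity near the neck.* Let $\mathfrak m\,d\varrho\,d\theta$ be the area element, and set
$$w=\ell'\,(\partial_\ell Y+q\,\partial_\varrho Y),\qquad q=-\frac1{\mathfrak m}\int_0^\varrho\partial_\ell\mathfrak m\,d\varrho'. \tag{7.1}$$
Then $\partial_\ell\mathfrak m+\partial_\varrho(\mathfrak mq)=0$, which means $\operatorname{div}_\Gamma w=0$.

For $\ell>0$ we have $\mathfrak m\simeq r$, and $w$ is smooth across the waist, as one sees by using signed $\varrho$. For $\ell<0$, let $\tilde{\mathfrak m}\simeq1$ be the area density in the Cartesian coordinates $y$. Then
$$q\,\partial_\varrho=-\frac1{\tilde{\mathfrak m}(y)}\Big(\int_0^1s\,\partial_\ell\tilde{\mathfrak m}(sy)\,ds\Big)\,y\cdot\partial_y ,$$
which is smooth at the tips. In both cases, differentiation gives
$$|D_\Gamma^jw|\lesssim L|\ell'|r^{-j},\qquad|\partial^\bullet w|\lesssim L\big(|\ell''|+\ell'^2/|\ell|\big). \tag{7.2}$$

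*The velocity elsewhere.* The set $\Gamma_\ell\setminus\{\varrho=0\}$ has one or two components. The $i$th derivative of their areas with respect to $\ell$ is $O(L|\ell|^{1-i})$. On each component of $\Gamma_0\setminus\{0\}$, choose a small disc around a point farthest from the origin. There $\kappa\ne0$. By the implicit function theorem, a normal bump in this disc restores the area that the component has at $\ell=0$. Its amplitude obeys the same derivative bounds.

Away from the neck, the corrected surface is a normal graph over $\Gamma_0$. Join the velocity of this graph to (7.1) by a partition of unity. The divergence of the resulting field is supported away from the neck. It has mean zero on each component, because the areas are constant and $\{\varrho=0\}$ moves with $w$.

Pull the 2-form $(\operatorname{div}_\Gamma w)\,dA$ back to $\Gamma_0$. Write it as $d\vartheta$, with $\vartheta$ compactly supported away from the origin, using a fixed linear solution operator. Subtract the corresponding tangential field from $w$. The new field is divergence free, and (7.2) persists.

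By (7.2), $w$ and its spatial derivatives tend to zero away from the origin as $t\to\tau$. Also $m(t)\lesssim1+L|t-\tau|^{b-2}$. This gives (A2), and (A3) with $\beta=1$. The surface is a graph on balls of radius $\gtrsim r^2$, and $r\gtrsim|t-\tau|^b$. So the explicit formulas also give (A4).

*Assumption (A1).* We use the Michael–Simon inequality [7]: for compactly supported functions $\psi$ on a surface in $\mathbb R^3$,
$$\|\psi\|_{L^2}\le C\int\big(|\nabla_\Gamma\psi|+|\kappa\psi|\big)$$
with an absolute constant.

In case (ii), the neck is a catenoid plus a perturbation with bounded second derivatives, and the caps are paraboloids. So $\kappa$ is uniformly bounded. Then $|A|^{1/2}\lesssim\operatorname{Per}(A)+|A|$, which gives the isoperimetric inequality for small sets. The bound on $\int K_-$ follows from $K\le\kappa^2/4$ and the Gauss–Bonnet theorem.

In case (i), $K=\nabla\phi\cdot\operatorname{adj}(\nabla^2\phi)\nabla\phi/|\nabla\phi|^4$. The numerator equals $2\det\nabla^2\phi(0)\,\phi+O(r^3)$. Thus $|K|\lesssim\ell^2r^{-4}+r^{-1}$, and $\int|K|\lesssim1$.

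On the quadric $y_1^2+y_2^2-y_3^2=s$, put $\sigma=s/|y|^2\in[-1,1]$. A direct computation gives
$$|\kappa|=\frac{1-\sigma}{|y|},\qquad\operatorname{div}_\Gamma\frac{Py}{|y|}=\frac{1-\sigma+2\sigma^2}{|y|}\ge\frac7{8|y|}.$$
Hence $\int|\kappa\psi|\lesssim\int|\nabla_\Gamma\psi|$, and so $\|\psi\|_{L^2}\lesssim\|\nabla_\Gamma\psi\|_{L^1}$ uniformly in $s$. This inequality is preserved, up to a constant, by the chart $\mathcal M$. A partition of unity again gives $|A|^{1/2}\lesssim\operatorname{Per}(A)+|A|$. ∎

The argument for case (ii) proves (A1) for every evolution in which the bending energy density $\kappa^2$ is uniformly integrable. One only has to use $\int_A|\kappa|\le|A|^{1/2}\|\kappa\|_{L^2(A)}$.

### 7.2. Blow-up at a slender neck

The isoperimetric condition cannot be dropped from the energy bound (4.7).

**Proposition 7.2.** *There is a smooth inextensible evolution on $[0,\tau)$ with $f=0$, $\int|K|\lesssim1$ and $m(t)\lesssim(\tau-t)^{-5/8}$, together with a smooth solution that satisfies $\|v(t)\|^2\gtrsim(\tau-t)^{-7/4}$.*

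*Proof.* Let $\tau$ be small and put $\sigma=\tau-t$. Rotate the profile $R=x_3^8+\sigma^2$, $|x_3|\le1$, about the $x_3$-axis. Close the surface by two rotationally symmetric caps that depend smoothly on $\sigma^2$ and keep the area of each half constant. The total curvature is bounded, because the profile is only translated.

Let $w$ be the axisymmetric inextensible velocity without swirl. As in (7.1), its axial component on the neck is $\sigma x_3/R$ times a smooth function of $x_3$. It follows that
$$|E(w)|\simeq|\partial^\bullet R|/R\lesssim\sigma/R,\qquad|\partial^\bullet w|\lesssim1+|x_3|/R .$$
Since $\int R^{-1}dx_3\simeq\sigma^{-7/4}$ and $\int x_3^2R^{-1}dx_3\simeq\sigma^{-5/4}$, we obtain $m\lesssim\sigma^{-5/8}$.

Let $R$ denote the distance to the axis on the whole surface, and take the rigid rotation $v_0=Re_\theta$. By uniqueness $v$ is axisymmetric. Being solenoidal, it has the form $v=(Z/R)e_\theta$. With primes denoting derivatives in arclength along the meridian, the angular component of (2.1) is
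$$\partial^\bullet Z=\frac\mu R\big(R^3(Z/R^2)'\big)'=\mu\Big(Z''-\frac{R'}RZ'-\frac{2R''}RZ\Big).$$

The maximum principle for $Z/R^2$ shows that $Z>0$ off the axis. Near $x_3=\pm1$ the coefficients are smooth up to time $\tau$, so Harnack's inequality gives $Z\gtrsim1$ there. On the neck,
$$0\le R''/R\lesssim x_3^6/R\lesssim\sigma^{-1/2},$$
which is integrable in time. The minimum principle therefore gives $Z\gtrsim1$ for $|x_3|\le1$. Hence $\|v\|^2\gtrsim\int R^{-1}dx_3\simeq\sigma^{-7/4}$. ∎

## 8. Conclusions and outlook

Under (A1)–(A3), the tangential Navier–Stokes equations determine the flow uniquely through fission and fusion. No energy is lost or created at the singular points, and the trace Taylor–Hood method converges to this flow on a fixed mesh. The stability estimates depend on the shape of the surface only through the constants in (2.4).

Several questions remain open. The exponent $\nu$ in Theorem 6.1 is not explicit, and we do not claim that it is sharp. It would be useful to know whether local refinement can recover the order $h^2+\Delta t$. We have not estimated the pressure error, nor the errors from approximating the surface and the trajectories. Finally, the evolution of the surface was prescribed. For freely moving membranes, the energy law bounds the bending energy and the dissipation, so Theorem 4.1 applies as long as the bending energy does not concentrate.
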